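# Coordinated motion planning is W[1]-hard in the number of robots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $k$ labelled robots on an undirected, unweighted graph, we want to move them to their targets without collisions, minimizing the total distance travelled. We prove that this problem is W[1]-hard parameterized by $k$. Under the Exponential Time Hypothesis (ETH) it has no $f(k)\,|V|^{o(k/\log k)}$-time algorithm, so exhaustive search is nearly optimal. Both results hold on subcubic subgraphs of a two-layer grid, even for deciding whether every robot can follow a shortest path. The proof builds on the clock that Cooper, Maaz, Mouawad and Nishimura introduced for the reconfiguration of atoms.

## 1. Introduction

An instance of **Coordinated Motion Planning** (CMP) consists of an undirected graph $G$, a budget, and $k$ robots with distinct starts $s_i$ and distinct targets $t_i$. In each time step, every robot waits or traverses one edge. Two robots may not occupy the same vertex at the same time, or traverse the same edge in the same step. A *schedule* ends with every robot on its target. Its *cost* is the total number of edge traversals, so waiting is free. The question is whether some schedule has cost within the budget.

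CMP is also called distance-optimal multi-agent path finding. A schedule is *serial* if only one robot moves per step. The serial version is the classical shortest pebble motion problem.

Every schedule costs at least $\Sigma=\sum_i \operatorname{dist}(s_i,t_i)$. We call a schedule *geodesic* if it costs exactly $\Sigma$, that is, if every robot follows a shortest path.

### Previous results

CMP is NP-hard, even on grids with obstacles [9]. Searching the configuration graph solves it in time $|V(G)|^{O(k)}$. The best known fixed-parameter tractability (FPT) results for the parameter $k$ are as follows.

- Eiben, Ganian and Kanj [6] proved that CMP is FPT on full rectangular grids.
- Deligkas, Eiben, Ganian, Kanj and Ramanujan [3] proved that it is FPT in $k$ plus treewidth. On **all** graphs, they gave an FPT algorithm with additive error $O(k^5)$, and an exact FPT algorithm for the variant in which only one robot has a target.
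- Deligkas, Eiben, Ganian and Kanj [5] proved in 2026 that it is FPT on discretized simple polygons.
- Eiben, Ganian, Kanj and Ramanujan [7] proved that the variant in which a slide along any free path costs 1 is FPT on all graphs.

These works leave open whether CMP is FPT in $k$. To our knowledge, no hardness result for this parameter was known on any graph class. The related lower bounds concern makespan, where waiting is not free [1, 8], or use a total number of robots that is not bounded by the parameter [2, 3, 4].

### New results

**Theorem 1.** *Deciding whether a CMP instance has a geodesic schedule is W[1]-hard parameterized by $k$. Unless ETH fails, it cannot be done in time $f(k)\,|V(G)|^{o(k/\log k)}$ for any function $f$.*

*Both statements hold for general and for serial schedules. They hold even if $G$ is connected, has maximum degree 3, and is given as a subgraph of the grid $\mathbb Z^2\times\{0,1\}$, or as an induced subgraph of $\mathbb Z^2\times\{0,1,2\}$.*

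Thus CMP is W[1]-hard even when parameterized by $k$ plus the excess of the budget over $\Sigma$. Moreover, the additive error in [3] cannot be made sublinear.

**Corollary 2.** *Let $\gamma(k)=o(k)$ be computable. Unless $\mathrm{FPT}=\mathrm{W}[1]$, no algorithm that is FPT in $k$ finds a schedule of cost at most $\mathrm{OPT}+\gamma(k)$ for every feasible instance.*

### The idea

Cooper, Maaz, Mouawad and Nishimura [2] proved that labelled token moving is W[1]-hard in the number of moves. Their key device is a *clock*: a chain of tokens that the budget allows to advance but never to go back. It makes the checks of a subgraph isomorphism instance happen one at a time, although the problem has no deadlines. They put a token on every candidate vertex and select a candidate by vacating it, so the number of tokens is large.

We also use a clock, but ours sends a few *probe* robots, one at a time, through an almost empty graph. For each variable, the following happens.

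1. One probe pushes two *markers* together, until only one of $n$ long corridors remains usable.
2. Several *pointers* enter that corridor. Two further probes, one early and one late, must overtake them all. The corridor has exactly as many passing places as there are pointers, so the pointers are frozen in between.
3. Meanwhile, other probes read the pointers' positions along tracks that cross the corridors at the passing places. A track can cross the corridors in any order, which lets us encode arbitrary constraints.

Two smaller ingredients have precedents. Targets that close a passage once occupied appear in [9]. Encoding equalities by inequalities is familiar from Grid Tiling with $\le$ [11].

## 2. The source problem

A *comparison system* has $\nu\ge2$ variables with domain $[n]=\{1,\dots,n\}$ and $\mu$ constraints. Each constraint has the form
$$\varphi(x)\le\psi(y),$$
where $x\ne y$ are variables and $\varphi,\psi:[n]\to[n]$ are given by tables. We require that the graph formed by the variables and constraints is connected.

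In **Partitioned Subgraph Isomorphism** (PSI), we are given a pattern graph $J$ with $h$ edges and no isolated vertices, and a host graph $\Gamma$ with a vertex partition $(V_i)_{i\in V(J)}$. We must choose one vertex from each $V_i$ so that the choices for $i$ and $j$ are adjacent whenever $ij\in E(J)$.

PSI is W[1]-hard in $h$, since it contains Multicoloured Clique. Marx [10] proved that it has no $f(J)\,|V(\Gamma)|^{o(h/\log h)}$-time algorithm, for any $f$, unless ETH fails. These are the only external results we use.

**Lemma 3.** *PSI reduces in polynomial time to satisfiability of comparison systems with $\nu\le3h$ and $\mu\le7h$.*

*Proof.* Let $n=\max(|V(\Gamma)|,|E(\Gamma)|)$, and identify $V(\Gamma)$ with a subset of $[n]$. Create a variable $x_i$ with domain $V_i$ for each pattern vertex $i$. For each pattern edge $ij$, create a variable $x_{ij}$ whose domain is the set of $V_i$–$V_j$ edges. We may assume that all domains are nonempty. Index each by $[n]$, repeating elements if necessary.

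For each pattern edge $ij$ and each of its ends $i$, express "the end of $x_{ij}$ in $V_i$ equals $x_i$" by two inequalities. Finally, add $\nu-1$ constraints with $\varphi=\psi\equiv1$ to ensure connectivity. ∎

## 3. The construction

Fix a comparison system and an even integer $\lambda\ge2$, to be chosen in Section 6. A *wire* is a path with new internal vertices, which will all have degree 2.

### 3.1 Variable gadgets

Let the variable $x$ occur $d$ times in constraints, with functions $\varphi_1,\dots,\varphi_d$. Put $N=3n+3$. We omit $x$ from the names of the vertices in its gadget.

**Rails.** Rail $A$ has named vertices $a_0,\dots,a_N$, and rail $B$ has named vertices $b_0,\dots,b_{N+d}$. Consecutive named vertices on a rail are joined by a wire of length $\lambda$.

**Roundabouts.** For $i\in[d]$ and $p\in[n]$, the *roundabout* $C_{i,p}$ is a 4-cycle with vertices $u_{i,p},w_{i,p},v_{i,p},w'_{i,p}$, in this cyclic order.

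**Tracks.** Each occurrence $i\in[d]$ has its own *track* $T_i$, with *marks* $r_0,\dots,r_n$. For $q\in[n]$, *section $q$* of the track joins $r_{q-1}$ to $r_q$ as follows.

Let $p_1<\dots<p_s$ be the elements of $\varphi_i^{-1}(q)$. The section consists of the roundabouts $C_{i,p_1},\dots,C_{i,p_s}$ and wires joining the pairs
$$(r_{q-1},w_{i,p_1}),\quad (w'_{i,p_1},w_{i,p_2}),\quad\dots,\quad (w'_{i,p_s},r_q).$$
If $s=0$, it is a single wire. With $K=(n+1)(\lambda+2)$, the last wire has length $K-s(\lambda+2)$ and the others have length $\lambda$.

Thus $C_{i,p}$ lies in section $\varphi_i(p)$. Every path along a section has length $K$ and contains **both** $w$ and $w'$ of each roundabout in that section.

**Rungs.** Let $M$ be the least even integer exceeding the total number of edges in the rails and tracks of all gadgets. For $p\in[n]$, write $v_{0,p}=a_{3p}$ and $u_{d+1,p}=b_{3p}$. For $0\le i\le d$, join $v_{i,p}$ to $u_{i+1,p}$ by a *rung wire* of length $M$.

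These $d+1$ wires, together with $C_{1,p},\dots,C_{d,p}$, form *rung $p$*. A path along it from $a_{3p}$ to $b_{3p}$ has length $D=(d+1)M+2d$. It contains **exactly one** of $w,w'$ in each roundabout of the rung.

**Slants.** For $p\in[n]$, *slant $p$* is a wire of length $D$ from $a_{3p+2}$ to $b_{3p-2}$.

### 3.2 Constraints

Let $X$ be the least even integer exceeding the total number of edges in all gadgets. Consider a constraint $c$, say $\varphi(x)\le\psi(y)$. Denote the marks of its $\psi$-track by $r_0,\dots,r_n$, and those of its $\varphi$-track by $r'_0,\dots,r'_n$. For each $q\in[n]$, add *bridge $q$*, a wire of length $X$ from $r_{q-1}$ to $r'_q$.

The gadgets and bridges form a connected graph, the *core*.

### 3.3 The clock

There are $m=3\nu+\mu$ robots called *probes*. Each has an entry and an exit in the core.

| Probe | Entry | Exit |
|---|---|---|
| squeezer $S_x$, for each variable $x$ | $a_N$ | $b_0$ |
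| first sweeper $F_x$, for each variable $x$ | $a_0$ | $b_{N+d}$ |
| reader $R_c$, for each constraint $c$ | $r_0$ | $r'_n$ |
| second sweeper $F'_x$, for each variable $x$ | $a_0$ | $b_{N+d}$ |

List all squeezers, then all first sweepers, then all readers, and then all second sweepers. Name them $Z_1,Z_3,\dots,Z_{2m-1}$ in this order. Add *relay* robots $Z_2,Z_4,\dots,Z_{2m-2}$. Their purpose is to keep the clock from creating shortcuts.

Let $Y$ be the least even integer exceeding $|E(\text{core})|+1$. For each $t\in[2m-1]$, create vertices $g_t,h_t$ and add the following.

- If $t$ is odd, add an *entry wire* from $g_t$ to the entry of $Z_t$, and an *exit wire* from its exit to $h_t$. These have length $Y+1$ if $Z_t$ is a reader, and $Y$ otherwise.
- If $t$ is even, add a *relay wire* of length $Y$ from $g_t$ to $h_t$.
- At each of $g_t$ and $h_t$, attach a *stub*, which is a wire of length $Y$ ending in a new leaf.
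- If $t<2m-1$, add the *latch edge* $h_tg_{t+1}$.

This completes the graph $G$.

### 3.4 The robots

- Each $Z_t$ starts at the leaf of the stub at $g_t$. Its target is the leaf of the stub at $h_t$.
- For $t<2m-1$, the *latch* $L_t$ starts at $g_{t+1}$ and has target $h_t$.
- Each variable has two *markers*. Marker $\alpha$ goes from $a_N$ to $a_0$, and marker $\beta$ goes from $b_0$ to $b_N$.
- Each variable $x$ has $d$ *pointers* $P_1,\dots,P_d$. If $F_x=Z_t$, then $P_i$ starts on the stub at $g_t$, at distance $d+1-i$ from $g_t$. Its target is $b_{N+i}$.

The starts are distinct, and so are the targets. The number of robots is
$$k=(2m-1)+(2m-2)+2\nu+2\mu=14\nu+6\mu-3. \tag{1}$$

The graph is connected and can be built in time polynomial in $n,\nu,\mu,\lambda$.

It has maximum degree 3. Rungs and slants attach at distinct inner vertices of the rails, and each rail end receives at most two clock wires. Each roundabout vertex has one wire. Each mark has at most one bridge, and only an end mark can receive a clock wire, at most one. Each $g_t$ and $h_t$ has two wires and at most one latch edge.

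## 4. Shortest paths

**Lemma 4.** *The shortest paths in the core between the following pairs are exactly as stated.*

1. *From $a_N$ to $a_0$: along $A$. From $b_0$ to $b_N$: along $B$.*
2. *From $a_0$ to $b_{N+i}$, for $i\in[d]$: along $A$, then any one rung, then along $B$.*
3. *From $a_N$ to $b_0$: along $A$, then any one slant, then along $B$.*
4. *From $r_0$ to $r'_n$, for a constraint $\varphi(x)\le\psi(y)$: for any $q\in[n]$, along sections $1,\dots,q-1$ of the $\psi$-track, then bridge $q$, then sections $q+1,\dots,n$ of the $\varphi$-track.*

*Proof.* By the choice of $X$, a shortest path between two vertices of one gadget stays in that gadget. By the choice of $M$, a shortest path between two vertices of one rail stays on that rail. This proves part 1.

It also shows that a shortest path from a vertex of $A$ to a vertex of $B$ consists of a part of $A$, a *crossing* with no internal vertex in $A\cup B$, and a part of $B$.

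Consider a crossing that is not a slant. For each $0\le i\le d$, it contains one of the $n$ wires from $v_{i,p}$ to $u_{i+1,p}$. For each $i\in[d]$, it also contains a subpath of $T_i$ from some $u_{i,p}$ to some $v_{i,p'}$. That subpath has length at least 2, with equality only if $p=p'$. Hence every crossing has length at least $D$, with equality only for slants and rungs.

A crossing that changes rungs could shorten the parts on the rails, so we must bound its length more carefully. For this we fix the scale of the tracks relative to the rails:

> **Track scale.** In Section 3.1, the track wires are built with $\lambda'=2N\lambda$ in place of $\lambda$. That is, $K=(n+1)(\lambda'+2)$, the last wire of a section has length $K-s(\lambda'+2)$, and the other track wires have length $\lambda'$. Rail wires keep length $\lambda$, and $M,X,Y$ are defined from the resulting edge counts.

This is the construction used throughout the paper, and all statements in Section 3 hold for it. Every track wire now has length at least $2N\lambda$. A crossing that is neither a slant nor a path along one rung contains a track wire. Its length is therefore at least $(d+1)M+2d+2N\lambda=D+2N\lambda$, because each of the $d$ subpaths above contains at least two roundabout edges.

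The total lengths are as follows.

| Crossing | $a_0$ to $b_{N+i}$ | $a_N$ to $b_0$ |
|---|---|---|
| any rung | $D+(N+i)\lambda$ | $D+N\lambda$ |
| any slant | $D+(N+i+4)\lambda$ | $D+(N-4)\lambda$ |
| any other | at least $D+(2N+i)\lambda$ | at least $D+2N\lambda$ |

This proves parts 2 and 3.

The paths in part 4 all have length $X+(n-1)K$, which is less than $X+M<2X$. Since $x\ne y$, a shortest path uses exactly one bridge and no rung wire. A track is attached to the rest of the core only by rung wires and by the bridges of its own constraint. So the path has the stated form. ∎

**Lemma 5.** *In $G$, the shortest start-to-target paths of the robots are exactly the following.*

- *A marker follows its rail, and a latch traverses its latch edge.*
- *A relay follows its first stub, its relay wire and its second stub.*
- *A probe follows its first stub, its entry wire, any shortest entry-to-exit path of the core, its exit wire and its second stub.*
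- *A pointer of $x$ follows the stub and entry wire of $F_x$, and then any shortest path of the core from $a_0$ to its target.*

*Proof.* Stubs are dead ends. A path that leaves the core and returns uses at least $3Y$ edges outside it. Hence shortest paths between core vertices stay in the core. For even $t$, a $g_t$–$h_t$ path other than the relay wire has length at least $2Y$. This handles markers and relays, and the claim for latches is immediate.

Let $t$ be odd and let $z$ be a core vertex. Using the entry wire, $g_t$ reaches $z$ in at most $Y+1+|E(\text{core})|<2Y$ steps. Any path from $g_t$ to $z$ that starts differently contains a relay wire and an exit wire, so it has length at least $2Y$. Thus every shortest $g_t$–$z$ path starts with the entry wire. Symmetrically, every shortest $z$–$h_t$ path ends with the exit wire. Every $g_t$–$h_t$ path meets the core, so the remaining claims follow. ∎

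## 5. Correctness

### 5.1 From an assignment to a schedule

**Lemma 6.** *If the comparison system is satisfiable, there is a serial geodesic schedule.*

*Proof.* Let $\sigma$ be a satisfying assignment. In the gadget of $x$, write $p=\sigma(x)$. First, in every gadget, move $\alpha$ to $a_{3p+1}$ and $\beta$ to $b_{3p-1}$.

Next, for $t=1,\dots,2m-1$, move $Z_t$ to its target, and then move $L_t$ if it exists. When the turn of $Z_t$ comes, $g_t$ is empty and $h_t$ is not yet occupied. The only robots that wait in the core are markers and pointers. The probes use the following paths.

- $S_x$ uses slant $p$. On the rails it visits only the parts from $a_N$ to $a_{3p+2}$ and from $b_{3p-2}$ to $b_0$, so it avoids the markers.
- Just before $F_x$ moves, the pointers $P_d,\dots,P_1$ enter rung $p$ in this order, and $P_i$ stops at $w_{i,p}$. Both sweepers use rung $p$ through the vertices $w'_{i,p}$. The parts of the rails from $a_0$ to $a_{3p}$ and from $b_{3p}$ to $b_{N+d}$ are free.
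- The reader of $\varphi(x)\le\psi(y)$ uses bridge $q=\varphi(\sigma(x))$. The only robot on its $\psi$-track is in section $\psi(\sigma(y))\ge q$. The only robot on its $\varphi$-track is in section $q$. The reader meets neither.

Finally, in every gadget, move $P_d,\dots,P_1,\beta,\alpha$ to their targets in this order. All these moves are unobstructed. By Lemmas 4 and 5, every robot has followed a shortest path. ∎

### 5.2 From a schedule to an assignment

Fix any geodesic schedule, not necessarily serial. Each robot $Q$ follows a path described in Lemma 5, its *route*. It occupies each vertex $z$ of its route during a single time interval, whose first moment we denote by $\tau(Q,z)$.

Different robots occupy $z$ during disjoint intervals. Write $Q\prec_zQ'$ if both visit $z$ and $Q$ does so first. Clearly:

$(\ast)$ *Every robot is the first visitor of its start and the last visitor of its target.*

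**Lemma 7 (no passing).** *If the routes of $Q$ and $Q'$ share an edge $zz'$, in either direction, then $Q\prec_zQ'$ if and only if $Q\prec_{z'}Q'$. Hence their order is constant along any common subpath.*

*Proof.* Let $Q$ traverse the edge between times $\theta-1$ and $\theta$, and let $Q'$ traverse it between $\theta'-1$ and $\theta'$. Suppose that $Q\prec_zQ'$ and $Q'\prec_{z'}Q$. The first relation gives $\theta-1<\theta'$, and the second gives $\theta'-1<\theta$. So both robots traverse the edge in the same step, which is forbidden. The other case is symmetric. ∎

**Lemma 8 (clock).** *If $t<t'$, every robot that starts on the stub at $g_{t'}$ reaches $g_{t'}$ after $Z_t$ reaches $h_t$.*

*Proof.* Let $Q$ start on the stub at $g_{t+1}$. By $(\ast)$, the latch $L_t$ visits $h_t$ after $Z_t$ and visits $g_{t+1}$ before $Q$. It makes only one move, so
$$\tau(Z_t,h_t)<\tau(L_t,h_t)\le\tau(Q,g_{t+1}).$$
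Since $Z_{t+1}$ visits $g_{t+1}$ before $h_{t+1}$, the claim follows by induction on $t'-t$. ∎

So the probes pass through the core one at a time, in the listed order. Also, every pointer enters the core after all squeezers have left it.

Define $\sigma(x)$ to be the index of the slant used by $S_x$.

**Lemma 9 (selection).** *Both sweepers and all pointers of $x$ use rung $\sigma(x)$.*

*Proof.* Put $p=\sigma(x)$. Let $Q$ be one of these robots, and suppose that it uses rung $p'\neq p$.

If $p'>p$, let $z=a_{3p'}$. Since $3p'>3p+2$, the routes of $S_x$ and $\alpha$ share the part of $A$ between $a_N$ and $z$. The routes of $Q$ and $\alpha$ share the part between $z$ and $a_0$. The marker $\alpha$ starts at $a_N$ and ends at $a_0$, so $(\ast)$ and Lemma 7 give
$$Q\prec_z\alpha\prec_zS_x.$$

If $p'<p$, let $z=b_{3p'}$. Since $3p'<3p-2$, the routes of $S_x$ and $\beta$ share the part of $B$ between $b_0$ and $z$. The routes of $Q$ and $\beta$ share the part between $z$ and $b_N$. In the same way,
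$$Q\prec_z\beta\prec_zS_x.$$

In both cases $Q$ visits a core vertex before $S_x$ does, contradicting Lemma 8. ∎

**Lemma 10 (freezing).** *Let $p=\sigma(x)$. For every $i\in[d]$, one of $w_{i,p},w'_{i,p}$ is occupied by a stationary pointer from the time $F_x$ leaves the core until $F'_x$ enters it.*

*Proof.* Let $P$ be a pointer of $x$, and let $F\in\{F_x,F'_x\}$.

The routes of $P$ and $F_x$ agree from the start of $P$ to $a_0$. Hence $P\prec_{a_0}F_x$, by $(\ast)$ and Lemma 7. Lemma 8 gives $F_x\prec_{a_0}F'_x$. Thus $P$ precedes $F$ at $a_0$. On the other hand, the target of $P$ lies on the route of $F$, so $F$ precedes $P$ there.

By Lemma 9, between these two vertices the routes can differ only inside the roundabouts of rung $p$. By Lemma 7, we can therefore choose an index $i=\iota_F(P)$ with
$$P\prec_{u_{i,p}}F\qquad\text{and}\qquad F\prec_{v_{i,p}}P.$$
Throughout the interval $[\tau(F,u_{i,p}),\tau(F,v_{i,p})]$, the pointer $P$ has left $u_{i,p}$ and has not reached $v_{i,p}$. So it stays on one of $w_{i,p},w'_{i,p}$.

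During this interval $F$ visits the other of these two vertices. Hence no second pointer has the same index. There are $d$ pointers, so $\iota_F$ is a bijection from the pointers to $[d]$.

Pointers only move forward, and $F'_x$ passes after $F_x$. Therefore $\iota_{F_x}(P)\le\iota_{F'_x}(P)$ for every $P$. Summed over all pointers, both sides equal $1+\dots+d$, so equality holds for each $P$.

The route of $P$ contains only one of $w_{i,p},w'_{i,p}$. So $P$ occupies the same vertex during both passages, and hence at all times in between. ∎

**Lemma 11.** *The assignment $\sigma$ satisfies every constraint.*

*Proof.* Let the reader of $\varphi(x)\le\psi(y)$ use bridge $q$. By Lemma 8, it passes through the core after all first sweepers and before all second sweepers.

By Lemma 10, throughout its passage a stationary pointer occupies a vertex $w$ or $w'$ in section $\psi(\sigma(y))$ of the $\psi$-track. Another does so in section $\varphi(\sigma(x))$ of the $\varphi$-track. The reader cannot traverse either section, since a path along a section contains all its vertices $w$ and $w'$.

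By Lemma 4, the reader traverses sections $1,\dots,q-1$ of the $\psi$-track and sections $q+1,\dots,n$ of the $\varphi$-track. Therefore
$$\varphi(\sigma(x))\le q\le\psi(\sigma(y)).\qquad∎$$

## 6. Embedding in a grid

The graph $G$ consists of disjoint *pieces* joined by wires. The pieces are the roundabouts, the latch edges, and each remaining wire endpoint on its own. Let $W$ be the number of wires. It is polynomial in $n,\nu,\mu$ and does not depend on $\lambda$. There are at most $2W$ pieces, and every wire has length at least $\lambda$.

**Lemma 12.** *Let $\lambda=100W$. In polynomial time, $G$ can be embedded as a subgraph of $\mathbb Z^2\times\{0,1\}$, and as an induced subgraph of $\mathbb Z^2\times\{0,1,2\}$.*

*Proof.* **Parity.** Give colour 0 to the vertices $a,b,u,v$, and to $g_t,h_t$ for odd $t$. Give colour 1 to the vertices $w,w'$, to the marks, and to $g_t,h_t$ for even $t$. Give each stub leaf the colour of the other end of its stub.

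Edges inside pieces join different colours. The readers' entry and exit wires have odd length and join different colours. All other wires have even length and join equal colours. So the colouring extends to a proper 2-colouring of $G$.

**Pieces.** Draw each piece in layer 0, with one *lead* for each incident wire. A lead ends in a northward ray, and there are four types:

- a north lead goes straight north;
- a west lead goes west to abscissa $-2$, then north;
- an east lead goes east to abscissa $3$, then north;
- a south lead goes south to ordinate $-2$, east to abscissa $5$, then north.

Place the pieces as follows, omitting unused leads.

| Piece | Vertices and their leads |
|---|---|
| 4-cycle | $(0,0)$: south; $(1,0)$: east; $(1,1)$: north; $(0,1)$: west |
| edge | $(0,0)$: south, west; $(1,0)$: east, north |
| vertex | $(1,0)$: west, east, north |

Each drawing is an induced subgraph of $\mathbb Z^2$ with abscissae in $[-2,5]$. Shift the $j$-th drawing east by $10j$ or $10j+1$, so that the colour of each piece vertex is the parity of its coordinate sum. Different drawings are then disjoint and nonadjacent, and any two rays are at least 2 apart.

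**Wires.** Let $H\in\{1,2\}$ be the top layer. Suppose that the rays of wire $e\in[W]$ have abscissae $\xi$ and $\xi'$. Cut them off at $(\xi,4e,0)$ and $(\xi',4e+2,0)$, and continue both straight up to layer $H$. Join them in that layer by the three segments
$$(\xi,4e)\to(\zeta_e,4e)\to(\zeta_e,4e+2)\to(\xi',4e+2),$$
where $\zeta_e\ge20W+8$, which is east of all the drawings.

The paths of different wires are internally disjoint, since they use different leads in layer 0 and different rows above it. If $H=2$, there are also no unwanted adjacencies. The rows used in layer 2 are at least 2 apart, and layer 1 contains only the pairwise nonadjacent midpoints of the vertical segments.

For $\zeta_e=20W+8$, the path representing wire $e$ has length at most
$$2(4W+11)+4+2(20W+8)+2\le100W.$$
By the colouring, this length has the same parity as the required length of the wire, which is at least $100W$. Increasing $\zeta_e$ by 1 adds exactly 2 to the length, so every wire can be given its required length. ∎

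## 7. Proofs of the main results

**Proof of Theorem 1.** Given a PSI instance with $h$ pattern edges, apply Lemma 3. Then apply the construction of Section 3, with the track scale fixed in Section 4 and $\lambda=100W$. This takes polynomial time, and $k=O(h)$ by (1). Lemma 12 supplies the embeddings.

A yes-instance gives a serial geodesic schedule, by Lemma 6. Conversely, any geodesic schedule, serial or not, gives a satisfying assignment, by Lemma 11. This proves W[1]-hardness in both models.

An algorithm with running time $f(k)\,|V(G)|^{o(k/\log k)}$ would solve PSI in time $f'(h)\,|V(\Gamma)|^{o(h/\log h)}$ for some $f'$. By [10], this contradicts ETH. ∎

**Proof of Corollary 2.** Given an instance from Theorem 1, compute an integer $t\geq 1$ with $\gamma(tk)<t$. Such a $t$ exists because $\gamma(k)=o(k)$, and it depends only on $k$. Take $t$ disjoint copies of the instance.

If the original instance has a geodesic schedule, the approximation algorithm returns a schedule of cost less than $t\Sigma+t$. Otherwise, no schedule of such cost exists, since each copy would cost at least $\Sigma+1$. Running the algorithm for its time bound and checking its output therefore decides a W[1]-hard problem in FPT time. ∎

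## 8. Remarks

In the schedule of Lemma 6, each robot stops at most once between its start and its target. This is the threshold for hardness in the serial model. If intermediate stops are forbidden, an optimal schedule can be found by trying all $k!$ orders of the robots, with one breadth-first search per robot.

Theorem 1 settles the parameterized complexity of CMP on general graphs, on bounded-degree graphs, and on three-dimensional grids with obstacles. It does not settle planar graphs or single-layer subgrids, the special cases highlighted in [5]. Our tracks meet the rungs in arbitrary orders, and this requires the second layer.
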